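\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\p}{{\mathsf p}}
\newcommand{\q}{{\mathsf q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of the $\SO(N)$ transformation of\\ elliptic hypergeometric sum/integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Kels--Yamazaki transformation between the $\SO(N)$ and $\SO(N_f-N+4)$ elliptic hypergeometric sum/integrals, which expresses Seiberg duality on $S^1\times S^3/\Z_r$. The proof covers every $r\geq1$ and all parities of the two groups. It uses neither the $BC_n$ transformation nor a duplication formula, and it does not distinguish even from odd $r$. For special parameters the two sum/integrals reduce to the same determinant, whose entries are matched by translating the integration variable. One residue computation and a density argument then give the general case.
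\end{abstract}

\section{Introduction}

Seiberg duality \cite{Seiberg,IS} predicts identities between elliptic hypergeometric integrals, because these integrals compute superconformal indices \cite{DO}. For symplectic gauge groups the predicted identity is Rains' $BC_n$ transformation \cite{Rains}, of which a second proof, by difference equations, was given in \cite{RS}. The identity for orthogonal groups was obtained from it by specialising parameters \cite{DO,SV}.

On the lens space $S^3/\Z_r$ the index also contains a sum over holonomies \cite{BNY,RW}, and the integrals become sum/integrals. Kels and Yamazaki extended the $BC_n$ transformation to this setting in \cite{KY18}, and recently deduced from it the transformation for $\SO(N)$ \cite[Theorem~2]{KY26}. Their argument has two layers. The first is the $BC_n$ theorem, proved by Rains' method of determinants, residues and density. The second is the specialisation of six to eight parameters. It needs a lens duplication formula that depends on the parity of $r$, five auxiliary product identities, and a regularisation of the contours that the special values pinch. We know of no other proof.

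In this paper we show that Rains' method applies to the orthogonal sum/integrals themselves, so that the second layer can be removed. The determinant in the first layer also becomes simpler. In \cite[Section~3]{Rains} its entries are eight-parameter integrals, which are compared through Laurent expansions. Here they are convolutions of two logarithmic derivatives of theta functions, and they agree by a change of variable. Odd values of $N$ come from the same residue computation that is already needed for even values. Apart from the basic properties of the gamma function, we use only the addition formula for $\wp$, the determinant identities of Cauchy and Andr\'eief, the residue theorem, and Kronecker's density theorem.

The theorem is due to Kels and Yamazaki, and the plan of the proof is due to Rains. In particular, Lemma~\ref{lem:lim}(a) and the induction in Section~\ref{sec:main} are modelled on \cite[Section~3]{Rains}. Logarithmic derivatives appear in the Laurent expansion used there, and entries are compared by translation in the $A_n$ proofs of \cite{Rains,KY18}. What is added here is the orthogonal determinantal case, and the observation that it generates the whole orthogonal family.

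Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:det} proves two lemmas on theta functions. The transformation is stated and proved in Section~\ref{sec:so}. Sections~\ref{sec:phys} and~\ref{sec:concl} comment on its special cases and on the method.

\section{Lens elliptic gamma function}\label{sec:defs}

Our normalisations are those of \cite{KY18,KY26}. Fix an integer $r\geq1$ and $\sigma,\tau$ in the upper half plane, and put
\[
\p=e^{2\pi i\sigma},\qquad \q=e^{2\pi i\tau},\qquad \eta=\frac{\sigma+\tau}{2},\qquad \lambda=(\p^r;\p^r)_\infty(\q^r;\q^r)_\infty .
\]
For $z\in\C$ and $m\in\Z$, the lens elliptic gamma function is
\begin{align}
\Gamma(z,m)&\coloneqq e^{\phi_e(z,m)}\,\Gamma_1(z+\sigma m;r\sigma,2\eta)\,\Gamma_1(z+\tau(r-m);r\tau,2\eta),\label{gamma}\\
\phi_e(z,m)&\coloneqq\frac{\pi i\,m(m-r)}{6r}\big(6(z-\eta)+(2m-r)(\sigma-\tau-1)\big),\nonumber
\end{align}
where
\[
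\Gamma_1(z;\omega_1,\omega_2)=\prod_{j,k\geq0}\frac{1-e^{2\pi i((j+1)\omega_1+(k+1)\omega_2-z)}}{1-e^{2\pi i(j\omega_1+k\omega_2+z)}} .
\]
With $\theta(\xi;\q)=(\xi;\q)_\infty(\q/\xi;\q)_\infty$, one has $\Gamma_1(z+\omega_1)=\theta(e^{2\pi iz};e^{2\pi i\omega_2})\Gamma_1(z)$, the same relation with $\omega_1\leftrightarrow\omega_2$, and $\Gamma_1(z)\Gamma_1(\omega_1+\omega_2-z)=1$.

We regard $x=(z,m)$ as a single element of the group $\G=\C\times\Z$. Limits and derivatives refer to $z$, with $m$ fixed. The sign $\pm$ inside an argument denotes a product, as in $\Gamma(x\pm u)=\Gamma(x+u)\Gamma(x-u)$. Set
\[
P=(\sigma,-1),\qquad Q=(\tau,1),\qquad H=(\eta,0),\qquad \Lambda=\Z\times r\Z,\qquad \Lambda'=2r\Z\times r\Z,
\]
so that $P+Q=2H$. We need the following standard properties \cite[Section~2]{KY18}:
\begin{gather}
\Gamma(z,m+r)=\Gamma(z,m),\qquad \Gamma(z+1,m)=e^{\pi i m(m-r)/r}\,\Gamma(z,m),\label{periodic}\\
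\Gamma(x)\Gamma(2H-x)=1,\qquad \Gamma(H)=1,\qquad \lim_{z\to0}z\,\Gamma(z,0)=\frac{i}{2\pi\lambda}.\label{refl}
\end{gather}
In particular $\Gamma$ is $\Lambda'$-periodic. Its poles form the set
\[
\Pi\coloneqq-\Z_{\geq0}P-\Z_{\geq0}Q+\Lambda,
\]
and its zeros form the set $2H-\Pi$. We write $\Sigma=\Pi\cup(2H-\Pi)$. Each of $\Pi$ and $2H-\Pi$ is closed under addition.

These properties are quickly checked. The shift $m\to m+r$ adds $\pi i\,(2m(z-\eta)+(\sigma-\tau-1)m^2)$ to $\phi_e$, and multiplies the rest of \eqref{gamma} by $\theta(e^{2\pi i(z+\sigma m)};\p\q)/\theta(e^{2\pi i(z-\tau m)};\p\q)$. The two changes cancel. Everything else follows from $\phi_e(2\eta-z,r-m)=-\phi_e(z,m)$ and from the form that \eqref{gamma} takes for $0\leq m<r$,
\[
\Gamma(z,m)=e^{\phi_e(z,m)}\prod_{\substack{j,k\geq0\\ k-j\equiv m\ (r)}}\big(1-e^{-2\pi iz}\p^{j+1}\q^{k+1}\big)\prod_{\substack{j,k\geq0\\ j-k\equiv m\ (r)}}\big(1-e^{2\pi iz}\p^{j}\q^{k}\big)^{-1}.
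\]

\paragraph{Theta functions.} For $A\in\{P,Q\}$, define the lens theta function
\begin{equation}\label{theta}
\theta_A(x)\coloneqq\frac{1}{\Gamma(x)\Gamma(A-x)}=\frac{\Gamma(x+2H-A)}{\Gamma(x)} .
\end{equation}
Substituting \eqref{gamma} into the last expression gives $\theta_A(x)=e^{\ell(x)}[x]_A$, where $\ell(x)=\pi i(z-m)/r$ and
\begin{equation}\label{bracket}
\begin{split}
[x]_P&=\kappa_P\,e^{\pi i m(2z+(\sigma+r-1)m)/r}\,\vartheta(z+\sigma m\,|\,r\sigma),\\
[x]_Q&=\kappa_Q\,e^{\pi i m(-2z+(\tau+r+1)m)/r}\,\vartheta(z-\tau m\,|\,r\tau).
\end{split}
\end{equation}
Here $\vartheta(z\,|\,\omega)=e^{-\pi iz}\theta(e^{2\pi iz};e^{2\pi i\omega})$ is a multiple of the odd Jacobi theta function, and $\kappa_P,\kappa_Q$ are non-zero constants. Only the shape of \eqref{bracket} will matter: $[x]_A$ is the exponential of a quadratic form in $x$, times an odd Jacobi theta function of a linear form in $x$. In particular,
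\begin{equation}\label{vector}
\frac{1}{\Gamma(\pm x)}=\theta_P(x)\theta_Q(-x)=-[x]_P[x]_Q
\end{equation}
is entire and vanishes at $x=0$.

\paragraph{Contours.} Let $\vx=(x_1,\dots,x_{N_f})$ be a list of elements $x_j=(t_j,a_j)$ of $\G$ with $\sum_ja_j\equiv0$ (mod $r$). By \eqref{periodic}, the functions $1/\Gamma(\pm u)$ and
\[
w_{\vx}(u)\coloneqq\prod_{j}\Gamma(x_j\pm u)
\]
are $\Lambda$-periodic in $u=(z,y)$. We write $\int du$ for $\sum_{y=0}^{r-1}\int_{C_y}dz$. The curve $C_y$ runs once around $\C/\Z$ from left to right, with the poles $u\in\Pi-x_j$ below it and the poles $u\in x_j-\Pi$ above it. If all $\im t_j>0$, we take $C_y=[0,1]$.

Such curves exist when no sum $x_j+x_k$ with $j\leq k$ lies in $\Pi$. They can then be kept fixed under small changes of $\sigma$, $\tau$ and the $t_j$, so the sum/integrals below are holomorphic in these variables near any such point.

We call $\vx$ \emph{regular} if no sum $x_j+x_k$ with $j\leq k$ lies in $\Sigma$. This is an open condition. It implies $x_j\notin\Sigma$, and it is preserved by $\vx\mapsto H-\vx\coloneqq(H-x_1,\dots,H-x_{N_f})$.

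\section{A determinant formula for the lens theta functions}\label{sec:det}

For $A\in\{P,Q\}$ and $b\in\G$, put
\[
\zeta_A\coloneqq\partial_z\log\theta_A,\qquad f^A_b(u)\coloneqq\zeta_A(b+u)+\zeta_A(b-u),
\]
and for $\vb=(b_1,\dots,b_{n-1})$ put
\[
D_A(\vb)\coloneqq\prod_{j}[2b_j]_A\prod_{j<k}[b_j\pm b_k]_A .
\]
The first lemma is a form of Cauchy's determinant. Closely related elliptic versions are in \cite{FS} and \cite[Corollary~4.2]{RoS}.

\begin{lemma}\label{lem:det}
Up to a non-zero factor independent of the $b_j$ and $u_i$,
\begin{equation}\label{cauchy}
\det_{1\leq i\leq n}\big(1,\,f^A_{b_1}(u_i),\dots,f^A_{b_{n-1}}(u_i)\big)
=D_A(\vb)\,\frac{\prod_{i<k}[u_i\pm u_k]_A}{\prod_{i,j}[b_j\pm u_i]_A}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the label $A$. The classical addition formula is
\[
\vartheta'(0)^2\,\vartheta(\alpha\pm\beta)=\vartheta(\alpha)^2\vartheta(\beta)^2\big(\wp(\beta)-\wp(\alpha)\big).
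\]
Together with the parallelogram law for the quadratic form in \eqref{bracket}, it gives
\begin{equation}\label{add}
[b\pm u]=[b]^2[u]^2\big(X(b)-X(u)\big),
\end{equation}
where $X$ is a constant multiple of $\wp(z+\sigma m)$ or $\wp(z-\tau m)$. Differentiating in $b$ at $u=b$ shows that $X'(b)$ is a non-zero constant times $[2b]/[b]^4$. The logarithmic derivative of \eqref{add} in $b$ shows that $f_b(u)$ differs from $X'(b)/(X(b)-X(u))$ by a term independent of $u$.

The column of ones removes these terms. What remains is Cauchy's determinant with one node at infinity. Up to a sign depending only on $n$, its value is
\[
\prod_jX'(b_j)\;\frac{\prod_{j<k}\big(X(b_j)-X(b_k)\big)\prod_{i<k}\big(X(u_i)-X(u_k)\big)}{\prod_{i,j}\big(X(b_j)-X(u_i)\big)} .
\]
Now substitute \eqref{add}. The total exponent of $[b_j]$ is $-4-2(n-2)+2n=0$, and that of $[u_i]$ is $-2(n-1)+2(n-1)=0$. This leaves \eqref{cauchy}.
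\end{proof}

Let $S_P$ and $S_Q$ be the strips $0<\im z<\im\sigma$ and $0<\im z<\im\tau$ in $\G$, and let
\[
d\coloneqq H-P=Q-H .
\]
The second lemma is the source of the duality. Its integrals are over $C_y=[0,1]$.

\begin{lemma}\label{lem:sym}
For $b\in S_A$ we have $\int f^A_b(u)\,du=0$. For $b,c-d\in S_P$ and $c,b+d\in S_Q$, the pairing $K(b,c)\coloneqq\int f^P_b(u)f^Q_c(u)\,du$ satisfies
\begin{equation}\label{Ksym}
K(b,c)=K(c-d,\,b+d).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{periodic} and \eqref{theta}, $\zeta_A$ is $\Lambda$-periodic, is holomorphic in $S_A$, and satisfies $\zeta_A(A-x)=-\zeta_A(x)$. We may therefore translate $u$ by any element of $\G$ that keeps the arguments in their strips. Since $f^A_b(u)=\zeta_A(b+u)-\zeta_A(A-b+u)$, the first claim follows.

For the same reason, the convolution
\[
\Psi(b+c)\coloneqq\int\zeta_P(b+u)\,\zeta_Q(c-u)\,du
\]
depends only on $b+c$. Replacing $(b,c,u)$ by $(P-b,Q-c,-u)$ gives $\Psi(2H-x)=\Psi(x)$. Expanding $f^P_bf^Q_c$ and using $u\to-u$, we find
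\[
K(b,c)=2\Psi(b+c)-2\Psi(b+Q-c).
\]
The substitution $(b,c)\to(c-d,b+d)$ fixes the first argument and sends the second to $c-b+P=2H-(b+Q-c)$.
\end{proof}

\section{$\SO(N)$ sum/integrals}\label{sec:so}

\subsection{Definitions}

\begin{definition}
Let $N=2n+\delta\geq0$ with $\delta\in\{0,1\}$, and let $\vx$ be a list with $\sum_ja_j\equiv0$ (mod $r$). The $\SO(N)$ sum/integral is
\begin{equation}\label{IN}
I_N(\vx)\coloneqq\nu_N\prod_j\Gamma(x_j)^\delta\int\Delta_n(\bm u)\prod_{i=1}^n\frac{w_{\vx}(u_i)}{\Gamma(\pm u_i)^\delta}\,du_i,
\end{equation}
where
\[
\nu_N=\frac{\lambda^n}{2^{n+\delta-1}\,n!},\qquad \Delta_n(\bm u)=\prod_{1\leq i<k\leq n}\frac{1}{\Gamma(\pm u_i\pm u_k)} .
\]
\end{definition}

This is $I_{\SO(N)}(\bm t,\bm a)$ of \cite{KY26}, including the values $I_0=2$ and $I_1=\prod_j\Gamma(x_j)$. It is symmetric in the $x_j$ and $\Lambda'$-periodic in each of them. For regular $\vx$ we also set
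\[
M(\vx)\coloneqq\prod_{j\leq k}\Gamma(x_j+x_k),\qquad Z_N(\vx)\coloneqq\frac{I_N(\vx)}{M(\vx)} .
\]
The transformation to be proved has the form
\begin{equation}\label{goal}
Z_N(\vx)=I_{\tN}(H-\vx).
\end{equation}

\subsection{A determinantal case and two limits}

\begin{lemma}\label{lem:base}
Equation \eqref{goal} holds for $N=\tN=2n\geq2$ and every regular list of the form
\[
\vx=(b_j,\;P-b_j,\;c_j,\;Q-c_j)_{j=1}^{n-1}.
\]
\end{lemma}

\begin{proof}
The list $H-\vx$ has the same form, with $(\vb,\vc)$ replaced by $(\vc-d,\vb+d)$. By analytic continuation we may take $b_j$ and $c_j$ generic and near the middle of $S_P$ and $S_Q$. Then $c_j-d\in S_P$ and $b_j+d\in S_Q$, and all contours are $[0,1]$.

By \eqref{theta} and \eqref{vector},
\[
w_{\vx}(u)=\prod_j\frac{e^{-2\ell(b_j+c_j)}}{[b_j\pm u]_P\,[c_j\pm u]_Q},\qquad
\Delta_n(\bm u)=\prod_{i<k}[u_i\pm u_k]_P\,[u_i\pm u_k]_Q .
\]
So the integrand is proportional to the product of the two determinants \eqref{cauchy}. We apply Andr\'eief's identity
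\[
\int\det\big(F_j(u_i)\big)\det\big(G_k(u_i)\big)\prod_idu_i=n!\,\det\Big(\int F_jG_k\,du\Big),
\]
which follows by expanding both determinants. By Lemma~\ref{lem:sym}, the first row of the resulting matrix is $(r,0,\dots,0)$. Hence
\begin{equation}\label{detform}
I_{2n}(\vx)=\mathrm{const}\cdot e^{-2n\sum_j\ell(b_j+c_j)}\,\frac{\det_{j,k}K(b_j,c_k)}{D_P(\vb)\,D_Q(\vc)},
\end{equation}
with a constant independent of $\vb$ and $\vc$. Under $(\vb,\vc)\to(\vc-d,\vb+d)$ the exponential is unchanged, and by \eqref{Ksym} the matrix is transposed. It therefore remains to show that
\begin{equation}\label{meson}
M(\vx)=\frac{D_Q(\vb+d)}{D_P(\vb)}\,\frac{D_P(\vc-d)}{D_Q(\vc)} .
\end{equation}

In $M(\vx)$, the factors involving both a $b_j$ and a $c_k$ cancel in pairs by reflection. So do the factors $\Gamma(P)^{n-1}\Gamma(Q)^{n-1}$. From \eqref{refl} and \eqref{theta},
\[
\Gamma(x)\Gamma(2P-x)=\frac{\theta_Q(x+2d)}{\theta_P(x)}=e^{2\ell(d)}\frac{[x+2d]_Q}{[x]_P},\qquad
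\Gamma(P\pm x)=\frac{[x]_Q}{[x]_P}.
\]
Take $x=b_j+b_k$ with $j\leq k$ in the first formula, and $x=b_j-b_k$ with $j<k$ in the second. This accounts for all remaining factors involving $\vb$, and their product is $e^{n(n-1)\ell(d)}D_Q(\vb+d)/D_P(\vb)$. The factors involving $\vc$ give the same expression with $P\leftrightarrow Q$, $\vb\to\vc$ and $d\to-d$. This proves \eqref{meson}.
\end{proof}

The next lemma passes from \eqref{goal} for one value of $N$ to \eqref{goal} for smaller values.

\begin{lemma}\label{lem:lim}
Let $N=2n\geq2$ and $\tN\geq0$. Let $\vx$ be regular with $\sum_ja_j\equiv0$ (mod $r$), and let $\hat\vx$ vary over regular lists.
\begin{enumerate}
\item[\rm(a)] Suppose that none of $\pm2v_0$ and $x_j\pm v_0$ lies in $\Sigma$. If $\hat\vx\to(\vx,v_0,-v_0)$, then $Z_N(\hat\vx)\to Z_{N-2}(\vx)$.
\item[\rm(b)] If $\hat\vx\to(\vx,0)$, then $Z_N(\hat\vx)\to Z_{N-1}(\vx)$.
\end{enumerate}
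In both cases $I_{\tN}(H-\hat\vx)\to I_{\tN}(H-\vx)$.
\end{lemma}

\begin{proof}
The contour for $H-\hat\vx$ still exists in the limit. The extra parameters tend to $H-v_0,H+v_0$ or to $H$, and they drop out of \eqref{IN} by \eqref{refl}. This proves the last assertion.

(a) Write $\hat\vx=(\vx',v,v')$ and $w=w_{\hat\vx}$. Modulo $\Lambda$, the only poles that pinch the contour are $u=v$ with $u=-v'$, and $u=-v$ with $u=v'$. Move the contour across the two simple poles $u=\pm v$. The new contour, denoted by $\int'$, can be kept fixed in the limit. For entire $\Lambda$-periodic $\varphi$, the residue in \eqref{refl} gives
\begin{equation}\label{cross}
\int w\varphi\,du=\int'w\varphi\,du+\frac{\rho}{\lambda}\big(\varphi(v)+\varphi(-v)\big),\qquad
\rho=\Gamma(2v)\,\Gamma(v'\pm v)\prod_j\Gamma(x_j'\pm v).
\end{equation}
Apply this in each variable. Terms with two or more residues vanish, since $\Delta_n=0$ when $u_i=\pm u_k$. The $2n$ terms with one residue are equal by symmetry. As $2n\nu_N/\lambda=\nu_{N-2}$, we get
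\begin{equation}\label{oneres}
I_N(\hat\vx)=O(1)+\rho\,\nu_{N-2}\int'\Delta_{n-1}(\bm u)\prod_{i=1}^{n-1}\frac{w(u_i)}{\Gamma(\pm v\pm u_i)}\,du_i .
\end{equation}
The integrand is holomorphic near the fixed contour, and in the limit $w(u)/\Gamma(\pm v\pm u)$ becomes $w_{\vx}(u)$. This contour separates the poles of $w_{\vx}$ as required, so the coefficient of $\rho$ tends to $I_{N-2}(\vx)$. Finally,
\[
M(\hat\vx)=M(\vx')\,\Gamma(2v)\,\Gamma(v'+v)\,\Gamma(2v')\prod_j\Gamma(x_j'+v)\,\Gamma(x_j'+v').
\]
Thus $M(\hat\vx)\to\infty$ because of the factor $\Gamma(v'+v)$, while $\rho/M(\hat\vx)\to1/M(\vx)$.

(b) Write $\hat\vx=(\vx',v)$. Now the only pinch is between $u=v$ and $u=-v$, and we cross $u=-v$ alone. Then \eqref{cross} holds with $\varphi(v)$ and $\Gamma(v'\pm v)$ omitted, and \eqref{oneres} holds with $n\nu_N/\lambda=\nu_{N-1}$ in place of $\nu_{N-2}$. In the limit,
\[
\frac{w(u)}{\Gamma(\pm v\pm u)}\to\frac{w_{\vx}(u)}{\Gamma(\pm u)},\qquad M(\hat\vx)\to\infty,\qquad \frac{\rho}{M(\hat\vx)}\to\frac{\prod_j\Gamma(x_j)}{M(\vx)} .
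\]
Comparing with \eqref{IN} for $\delta=1$ gives $Z_{N-1}(\vx)$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r\geq1$, let $N,\tN\geq0$ with $N_f\coloneqq N+\tN-4\geq1$, and let $\bm t\in\C^{N_f}$ and $\bm a\in\Z^{N_f}$ satisfy
\begin{equation}\label{bal}
\sum_{j=1}^{N_f}t_j\equiv(N_f-N+2)\,\eta\pmod{2r},\qquad\sum_{j=1}^{N_f}a_j\equiv0\pmod r .
\end{equation}
Whenever the list $x_j=(t_j,a_j)$ is regular,
\begin{equation}\label{trans}
I_{\SO(N)}(\bm t,\bm a)=\prod_{1\leq j\leq k\leq N_f}\Gamma(t_j+t_k,a_j+a_k)\;I_{\SO(\tN)}(\eta-\bm t,-\bm a).
\end{equation}
In particular, if $N_f\geq3$, or if $N_f=2$ and $N$ is odd, then \eqref{trans} is an identity of meromorphic functions of $\bm t$ subject to \eqref{bal}.
\end{theorem}

\begin{remark}
The last sentence is \cite[Theorem~2]{KY26}. It follows from the first assertion because regular lists are dense. For $N_f\geq3$ no sum $x_j+x_k$ is locally constant on \eqref{bal}. For $N_f=2$ and $N$ odd the only such sum is $x_1+x_2\equiv(\tN-2)H$, which lies outside $\Sigma$ for generic $\sigma,\tau$. At the exceptional $\sigma,\tau$, one of the two sum/integrals has no contour for any $\bm t$ and is undefined.
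\end{remark}

\begin{proof}
Call $\vx$ \emph{balanced} if it satisfies \eqref{bal}, that is, if $\sum_jx_j\in(\tN-2)H+\Lambda'$. We must prove \eqref{goal} for regular balanced lists. Since $M(\vx)M(H-\vx)=1$, this statement is symmetric under
\begin{equation}\label{swap}
(N,\tN,\vx)\mapsto(\tN,N,H-\vx).
\end{equation}

In Steps 1 and 2, $N$ and $\tN$ are even, and we write $s_k=x_{2k-1}+x_{2k}$ for $1\leq k\leq N_f/2$. Until the end of Step 2 we assume that $\Z+\Z\sigma+\Z\tau$ is dense in $\C$. Then $1,\sigma,\tau$ are linearly independent over $\mathbb Q$. The group $L=\Z P+\Z Q$ meets $\Lambda$ only in $0$, and $L+\Lambda'$ is dense in $\G$.

\medskip
\emph{Step 1: regular lists with all $s_k\in L$ and $\sum_ks_k=(\tN-2)H$.}
An element $s=\alpha P+\beta Q$ of $L$ lies outside $\Sigma$ precisely when one of $\alpha,\beta$ is positive and the other is not. For such $s$ put $|s|=|\alpha-\beta|$. Then $|s|\geq1$, with equality only for $s=P,Q$, and $|2H-s|=|s|$. We use induction on $\sum_k(|s_k|-1)$, for all even $N,\tN$ at once.

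If this quantity is zero, every $s_k$ is $P$ or $Q$. Since $\sum_ks_k=(\tN/2-1)(P+Q)$, each occurs $\tN/2-1$ times. Hence $N_f=2\tN-4$, so $N=\tN$, and Lemma~\ref{lem:base} applies.

Otherwise we may suppose that $|s_1|\geq2$. The symmetry \eqref{swap} sends the coefficients $(\alpha,\beta)$ of $s_1$ to $(1-\alpha,1-\beta)$, so we may also suppose that the positive coefficient is at least $2$. Let $A\in\{P,Q\}$ be the corresponding generator. Then $s_1-A\notin\Sigma$ and $|s_1-A|=|s_1|-1$. Put $v_0=x_2-A$. The list
\begin{equation}\label{split}
(x_1,\,v_0,\;x_2,\,-v_0,\;x_3,\dots,x_{N_f})
\end{equation}
has pair sums $s_1-A,\,A,\,s_2,\,s_3,\dots$. By induction, \eqref{goal} holds for $(N+2,\tN)$ and every regular list with these pair sums.

By continuity we may take $x_2$ generic, keeping $s_1$ fixed. Apart from $x_1+v_0=s_1-A$ and $x_2-v_0=A$, all of $\pm2v_0$ and $x_j\pm v_0$ vary with $x_2$. So none of them lies in $\Sigma$. Moving $x_1$ and $v_0$ slightly in opposite directions shows that \eqref{split} is a limit of regular lists with the same pair sums. Lemma~\ref{lem:lim}(a) now gives \eqref{goal} for $(N,\tN,\vx)$.

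\medskip
\emph{Step 2: all even $N$ and $\tN$.}
Let $\vx$ be regular and balanced. An arbitrarily small change of $x_2,x_4,\dots$, compensated in $x_{N_f}$, puts every $s_k$ except the last into $L+\Lambda'$. The last then lies there too, because $(\tN-2)H\in L$. By $\Lambda'$-periodicity we may assume that all $s_k\in L$, and then $\sum_ks_k-(\tN-2)H\in L\cap\Lambda'=\{0\}$. Step~1 applies to the perturbed list, and \eqref{goal} follows for $\vx$ by continuity.

By Kronecker's theorem, our assumption on $(\sigma,\tau)$ holds on a dense set. Both sides of \eqref{goal} are jointly continuous in $(\sigma,\tau,\bm t)$ at regular balanced lists, so the assumption can be dropped.

\medskip
\emph{Step 3: the other parities.}
Let $N$ be odd, and suppose that the theorem holds for $(N+1,\tN)$. If $\vx$ is regular and balanced for $(N,\tN)$, then
\[
\big(x_1-(\varepsilon,0),\,x_2,\dots,x_{N_f},\,(\varepsilon,0)\big)
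\]
is regular and balanced for $(N+1,\tN)$ for small $\varepsilon\neq0$. Letting $\varepsilon\to0$ and using Lemma~\ref{lem:lim}(b) gives the theorem for $(N,\tN)$. Starting from Step~2, this proves the case of odd $N$ and even $\tN$. The symmetry \eqref{swap} gives even $N$ and odd $\tN$, and a second application gives odd $N$ and odd $\tN$.
\end{proof}

\section{Special cases and physical interpretation}\label{sec:phys}

Setting $\tN=0$ or $\tN=1$ in Theorem~\ref{thm:main} gives the evaluation formulas of \cite[Corollary~1]{KY26},
\[
I_N(\vx)=2M(\vx)\quad(N_f=N-4),\qquad I_N(\vx)=M(\vx)\prod_j\Gamma(H-x_j)\quad(N_f=N-3).
\]
No beta integral was used to obtain them. The value $I_0=2$ arises in \eqref{oneres} from the two residues of the $\SO(2)$ sum/integral.

The limits in Lemma~\ref{lem:lim} correspond to familiar flows of $\SO(N)$ SQCD \cite{Seiberg,IS}. An expectation value for an off-diagonal meson breaks $\SO(N)$ to $\SO(N-2)$ and makes two dual quarks massive. A diagonal one breaks $\SO(N)$ to $\SO(N-1)$ and makes one dual quark massive. The proof thus shows that the index identity for every dual pair follows, through such flows and continuity, from the determinantal case with $N=\tN$.

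As explained in \cite{KY26}, equation \eqref{trans} equates the full lens indices when $r$ is odd. When $r$ is even, it equates the contributions of holonomies lying in a common maximal torus.

\section{Concluding remarks}\label{sec:concl}

The orthogonal transformation can be proved without leaving the family of orthogonal sum/integrals. The duality itself enters at a single point, the symmetry \eqref{Ksym} of a convolution. The remaining sectors for even $r$, which distinguish $\mathrm{Spin}(N)$ and $\SO(N)_\pm$ \cite{RW}, are left open in \cite{KY26} and are not treated here. Since the present argument does not pass through the $BC_n$ transformation, it is natural to ask whether they also have a determinantal case like Lemma~\ref{lem:base}.

\end{document}
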